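\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equiangular lines in dimensions 14 and 16]{A short proof of two bounds on equiangular lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Greaves, Koolen, Munemasa, and Sz\"oll\H{o}si that there are at most $29$ equiangular lines in $\mathbb{R}^{14}$, and at most $41$ in $\mathbb{R}^{16}$. The two structural results behind the original proof, one on Euler graphs and one on positive semi-definite matrices, are not needed. Instead, we add up the squares of the entries in the rows of a single integer matrix.
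\end{abstract}
\subjclass[2020]{Primary 05B20, secondary 05B40}
\maketitle

{\bf Keywords and phrases.} {\it Equiangular lines, Seidel matrix, Three eigenvalues}

\section{Introduction}
Consider $n>d$ distinct lines through the origin of $\mathbb{R}^d$, spanned by unit vectors $v_1,\dots,v_n$. The lines are \emph{equiangular}, with \emph{common angle} $\alpha$, if $|\langle v_i,v_j\rangle|=\alpha$ whenever $i\neq j$. In this case $0<\alpha<1$, and the Gram matrix of the vectors is $I+\alpha S$, where $S$ is a \emph{Seidel matrix}: it is symmetric, with $0$ on the diagonal and $\pm1$ elsewhere. The Gram matrix has rank at most $d$, so $-1/\alpha$ is an eigenvalue of $S$ of multiplicity at least $n-d$. We write $N(d)$ for the largest possible number of equiangular lines in $\mathbb{R}^d$, and $J$ for the all-ones matrix.

The study of $N(d)$ goes back to Haantjes \cite{HAA}, Van Lint and Seidel \cite{vLS}, and Lemmens and Seidel \cite{LS}. The bounds $N(14)\leq30$ and $N(16)\leq42$ coming from this early work stood for four decades, until Greaves, Koolen, Munemasa, and Sz\"oll\H{o}si proved, as the principal result of \cite{GKMS}, that
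\begin{equation}\label{bounds}
N(14)\leq29\qquad\text{and}\qquad N(16)\leq41.
\end{equation}
Greaves \cite{G} recovered these bounds within a broader study of Seidel matrices with three eigenvalues. Later Greaves, Syatriadi, and Yatsyna \cite{GSY} obtained the exact values $N(14)=28$ and $N(16)=40$ through a computer enumeration of characteristic polynomials. For recent computer-assisted results in dimensions $18$--$20$, see \cite{DLY,GPZ}. Our aim is a simple proof of \eqref{bounds}; we do not reprove the exact values.

The proof in \cite{GKMS} first determines the spectrum of a counterexample by the inequality of arithmetic and geometric means. We keep this step, which takes only a few lines. Most of the work lies in excluding the resulting spectra. For this, the authors show that a Seidel matrix with three eigenvalues has an Euler graph in its switching class \cite[Theorem~5.2]{GKMS}, and they classify the positive semi-definite $\{0,\pm1\}$ matrices with unit diagonal \cite[Lemma~5.24]{GKMS}. They then combine the two results to determine a matrix $(S-\lambda I)(S-\mu I)$ up to switching, and reach a contradiction after multiplying it by $S$ \cite[Theorem~5.25]{GKMS}.

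We borrow the same matrix, and also study it modulo $4$, but we do not determine it. Our observation is that it is enough to know the sum of the squares in each of its rows. This one number is used twice: its residue forces all entries to be multiples of $4$, and its size is too small for that to happen. No switching or semi-definiteness is involved.

Section~\ref{three} contains this argument, in the form of a general condition on the eigenvalues. In Section~\ref{main} we deduce \eqref{bounds}. The classical bound for $\alpha=1/3$, on which the earlier proofs also depend, is proved in Appendix~\ref{app}, so that nothing has to be quoted.

\section{Seidel matrices with three eigenvalues}\label{three}
In this section we prove the nonexistence result that we need. The count on two rows below is in the spirit of the familiar proof that a Hadamard matrix of order $n>2$ has $4\mid n$. Sums of squares along a row were also used by Greaves \cite[Lemma~4.3]{G}, for matrices whose entries take only two absolute values.

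\begin{theorem}[cf.\ \mbox{\cite[Theorem~5.25]{GKMS}}]\label{ineq}
Let $S$ be a Seidel matrix of order $n\equiv2\pmod 4$ whose eigenvalues are among the odd integers $\lambda$, $\mu$, $\nu$. Assume that $\lambda+\mu\equiv0\pmod4$ and $\lambda\mu\neq1-n$. Then
\begin{equation}\label{cond}
|\nu(\nu-\lambda-\mu)-(n-1)|\geq4|\nu|.
\end{equation}
\end{theorem}
\begin{proof}
Let $W=[w_{ij}]:=(S-\lambda I)(S-\mu I)/2$. Its diagonal entries all equal $\delta:=(n-1+\lambda\mu)/2\neq0$. Since $S$ is diagonalizable we have $SW=\nu W$, and so $W^2=\varrho W$, where $\varrho:=(\nu-\lambda)(\nu-\mu)/2$ is an even integer. Writing $S=[s_{ij}]$, the diagonals of these two identities give, for every $i$,
\begin{equation}\label{rows}
\sum_{k=1}^n w_{ik}^2=\varrho\delta\qquad\text{and}\qquad\sum_{k\neq i}s_{ik}w_{ik}=\nu\delta.
\end{equation}

Put $S=J-I-2A$, and let $r_i$ be the $i$th row sum of the symmetric $\{0,1\}$ matrix $A$. Expanding the product, we find
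\[W=\tfrac{n-2-\lambda-\mu}{2}J-AJ-JA+2\left(A+\tfrac{\lambda+1}{2}I\right)\left(A+\tfrac{\mu+1}{2}I\right).\]
The coefficient of $J$ is even. Hence $W$ is an integer matrix, and $w_{ij}\equiv r_i+r_j\pmod2$ for all $i$ and $j$. In particular, $\delta$ is even.

Suppose that some $w_{ij}$ is odd. Then for every $k$ exactly one of $w_{ik}$ and $w_{jk}$ is odd, and therefore
\[n\equiv\sum_{k=1}^n\left(w_{ik}^2+w_{jk}^2\right)=2\varrho\delta\equiv0\pmod4,\]
a contradiction. So all entries of $W$ are even. An even integer $x$ satisfies $x^2\geq2|x|$, and thus \eqref{rows} yields
\[(\varrho-\delta)\delta=\sum_{k\neq1}w_{1k}^2\geq2\sum_{k\neq1}|w_{1k}|\geq2|\nu\delta|.\]
It follows that $|2\varrho-2\delta|\geq4|\nu|$, which is \eqref{cond}.
\end{proof}

\begin{corollary}\label{nonex}
No Seidel matrix of order $30$ has all its eigenvalues in $\{-5,5,7\}$, and no Seidel matrix of order $42$ has all its eigenvalues in $\{-5,7,9\}$.
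\end{corollary}
\begin{proof}
Apply Theorem~\ref{ineq} with $(\lambda,\mu,\nu)=(-5,5,7)$ and $(-5,9,7)$, respectively. In both cases \eqref{cond} reads $20\geq28$.
\end{proof}

\begin{rem}
If $\nu\notin\{\lambda,\mu\}$ has multiplicity $c\geq1$, then $\mathrm{tr}\,W=c\varrho=n\delta$, and \eqref{cond} becomes $4|\nu|\leq|n-1+\lambda\mu|(n/c-1)$. In \cite[Theorem~5.25]{GKMS} this inequality is obtained for even $n$ with $\lambda+\mu\equiv n-2\pmod 4$, provided that $|n-1+\lambda\mu|=4$. Theorem~\ref{ineq} covers only $n\equiv2\pmod4$, but for such orders it removes the last hypothesis.
\end{rem}

\section{Equiangular lines in dimensions $14$ and $16$}\label{main}
In this section we reduce \eqref{bounds} to Corollary~\ref{nonex}. We first recall the bound for the common angle $1/3$; see Appendix~\ref{app} for a proof.

\begin{proposition}[Lemmens--Seidel \mbox{\cite[Theorem~4.5]{LS}}]\label{third}
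There are at most $\max\{28,2d-2\}$ equiangular lines in $\mathbb{R}^d$ with common angle $1/3$.
\end{proposition}

The ideas of the reduction are known. The integrality of $1/\alpha$ is Neumann's argument (see \cite[Theorem~3.4]{LS}), the reduction of the characteristic polynomial modulo $2$ is credited to Haemers in \cite[Lemma~2.2]{G}, and the use of means comes from \cite[Theorem~5.21]{GKMS}. We arrange the last of these so that it also disposes of all $\alpha<1/5$.

\begin{theorem}[Greaves--Koolen--Munemasa--Sz\"oll\H{o}si \mbox{\cite[Corollary~5.27]{GKMS}}]
We have $N(14)\leq29$ and $N(16)\leq41$.
\end{theorem}
\begin{proof}
Let $(d,n,m)$ be $(14,30,6)$ or $(16,42,8)$. Suppose that there are $n$ equiangular lines in $\mathbb{R}^d$, with common angle $1/a$ and Seidel matrix $S$. Then
\[\det(xI-S)=(x+a)^{n-d}f(x),\qquad\text{where}\quad f(x)=\prod_{i=1}^d(x-\theta_i)\]
for some real numbers $\theta_i$. For any even integer $t$ we have $(tI-S)^2\equiv(J-I)^2\equiv I\pmod2$, because $n$ is even. So no even integer is an eigenvalue of $S$.

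The algebraic integer $-a$ has multiplicity greater than $n/2$, and its conjugates are eigenvalues of the same multiplicity. Hence $a$ is an integer, necessarily odd. We have $a>1$, and $a\neq3$ by Proposition~\ref{third}, so $a\geq5$. Moreover $f\in\mathbb{Z}[x]$, and since $m$ is even, $f(m)$ is a nonzero integer. The inequality of arithmetic and geometric means now gives
\begin{align*}
d\leq d\,|f(m)|^{2/d}\leq\sum_{i=1}^d(\theta_i-m)^2&=\mathrm{tr}\left((S-mI)^2\right)-(n-d)(a+m)^2\\
&\leq n(n-1+m^2)-(n-d)(5+m)^2=d,
\end{align*}
where the last step is $30\cdot65-16\cdot11^2=14$ or $42\cdot105-26\cdot13^2=16$. Equality holds throughout, so $a=5$ and $\theta_i=m\pm1$ for all $i$. This contradicts Corollary~\ref{nonex}.
\end{proof}

\appendix
\section{The common angle $1/3$}\label{app}
For completeness we include the pillar argument of Lemmens and Seidel \cite{LS}, written in coordinates.

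\begin{proof}[Proof of Proposition~\ref{third}]
We may assume that there are $n>d$ lines. Span them by vectors $v_1,\dots,v_n$ of squared length $3$ with mutual inner products $\pm1$, such that $\langle v_1,v_i\rangle=1$ for all $i>1$. Their Gram matrix is singular, so it is not $2I+J$, and $\langle v_i,v_j\rangle=-1$ for some $i,j>1$. The vectors $-v_1$, $v_i$, $v_j$ have mutual inner products $-1$. Thus, for suitable orthonormal vectors $e_1,e_2,e_3$, they are
\[u_1=e_1-e_2-e_3,\qquad u_2=-e_1+e_2-e_3,\qquad u_3=-e_1-e_2+e_3.\]
Put $u_4:=-u_1-u_2-u_3=e_1+e_2+e_3$.

Let $v$ be one of the spanning vectors, different from $\pm u_1,\dots,\pm u_4$. The integer $\langle v,u_4\rangle$ is odd, and less than $3$ in absolute value by the Cauchy--Schwarz inequality. So $\langle v,u_1\rangle,\dots,\langle v,u_4\rangle$ are four signs with sum $0$. The six such sign patterns are those of $\pm e_1,\pm e_2,\pm e_3$. Hence, after negating $v$ if necessary, $v=e_k+y$ for some $k\in\{1,2,3\}$, where $y$ is orthogonal to $e_1,e_2,e_3$ and $\langle y,y\rangle=2$.

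Let $Y_k$ be the set of vectors $y$ that occur with $e_k$. Distinct members of $Y_k$ have inner product $0$ or $-2$, so they are orthogonal or opposite. Thus $Y_k$ contains at least $|Y_k|/2$ mutually orthogonal vectors. If at most one of the three sets is nonempty, then $n\leq4+2(d-3)=2d-2$. Otherwise, for each $k$ we can pick a vector $z\in Y_\ell$ with $\ell\neq k$. It has inner product $\pm1$ with every member of $Y_k$, so Bessel's inequality gives $|Y_k|/4\leq\langle z,z\rangle=2$. Therefore $n\leq4+3\cdot8=28$.
\end{proof}

\end{document}
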